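\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\I}{\mathbb I}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Var}{\operatorname{Var}}

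\title[Uniformly convex norms for bounded semigroups]{Uniformly Convex Norms for Bounded Semigroups and Maximal Estimates for Stochastic Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06, 46B03, 60H15; Secondary 46B09, 47A60, 60G42.}
\keywords{Superreflexive space, renorming, power bounded operator, stochastic convolution, maximal inequality, analytic semigroup, quadratic variation.}

\begin{document}

\begin{abstract}
We prove that every bounded one-parameter semigroup on a superreflexive Banach space, and in particular every power bounded operator, is contractive for an equivalent norm which is uniformly convex and uniformly smooth of power type. This fails for two commuting operators on a Hilbert space. As a consequence, stochastic convolutions with an arbitrary $C_0$-semigroup satisfy a maximal estimate of martingale type $p$ for some $p>1$.

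Veraar and van Winden recently showed that the Brownian exponent $p=2$ cannot always be reached. For analytic semigroups on Hilbert spaces we determine the critical exponent from the variation of the adjoint orbits. At $p=2$, bounded quadratic variation is necessary, and it is sufficient when it is controlled by a density of seminorms. It follows that the Brownian maximal estimate can hold without a bounded $H^\infty$-calculus or similarity to a contraction semigroup, and can fail in the presence of the lower square function estimate.
\end{abstract}

\maketitle

\section{Introduction}
Consider a $C_0$-semigroup $S$ with generator $-A$ on a Hilbert space $X$, a real Brownian motion $\beta$, and a predictable process $g$. Path properties of the stochastic convolution $U_g(t)=\int_0^tS(t-s)g(s)\dd\beta_s$ are usually derived from the \emph{maximal estimate}
\begin{equation}\label{eq:max}
 \E\sup_{t\geq0}\norm{U_g(t)}^2\leq C\,\E\int_0^\infty\norm{g(s)}^2\dd s.
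\end{equation}
For contraction semigroups this goes back to Kotelenez \cite{Kot82}. Veraar and van Winden \cite{VvW26} have now shown that it can fail, even for an exponentially stable analytic semigroup.

Contractivity by itself is free, since a bounded semigroup is contractive for the norm $\sup_t\norm{S(t)x}$. What the proofs need is contractivity and smoothness in one and the same norm. A $2$-smooth contractive norm gives \eqref{eq:max} \cite{NZ11}, and a $p$-smooth one gives its analogue for jump noise \cite{ZBL19}. Taking a supremum destroys smoothness, so we are led to ask:
\begin{itemize}
\item \emph{Is every bounded semigroup on a Hilbert space, or on a superreflexive space, contractive for an equivalent uniformly smooth norm? What decides how smooth this norm can be?}
\end{itemize}
We answer the first question affirmatively, with no assumption on the semigroup. For analytic semigroups on Hilbert spaces we answer the second up to the endpoint exponent. At the Brownian endpoint we give a necessary and a sufficient condition, which differ by a convexity requirement.

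\subsection{Overview of contractive renormings}
If the new norm has to be Hilbertian, the first question is the similarity problem of Sz.-Nagy. Its answer is negative, by Foguel \cite{Fog64} for single operators and by Packel \cite{Pac69} for $C_0$-semigroups. For uniformly convex or uniformly smooth norms, positive results have come from three kinds of additional structure:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt]
\item invertibility;
\item a bounded $H^\infty$-calculus;
\item a Schauder basis.
\end{enumerate}

Every bounded \emph{group} of operators on a superreflexive space is isometric for an equivalent uniformly convex and uniformly smooth norm \cite[Proposition~2.3]{BFGM07}. The argument uses that the operators are uniformly bounded from below.

Arhancet, Fackler and Le Merdy \cite{AFL17} considered the question for semigroups. Using dilations, they found uniformly convex contractive norms for bounded analytic semigroups and Ritt operators with a bounded $H^\infty$-calculus of angle less than $\pi/2$. On Hilbert spaces such semigroups are similar to contraction semigroups \cite{LeM98}. The same hypothesis gives \eqref{eq:max} \cite{Sei10,VW11}. It amounts to an upper and a lower square function estimate, and the lower one is necessary for \eqref{eq:max} by \cite[Theorem~2.2]{VvW26}.

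Finally, Guirao and H\'ajek \cite{GH07} showed that a Schauder basis of a superreflexive space is monotone for an equivalent uniformly convex, or uniformly smooth, norm. This covers semigroups of monotone Schauder multipliers.

\subsection{Main results}
Let $\I$ be $\mathbb N_0$ or $\R_+$. A \emph{semigroup} is a map $S\colon\I\to\mathscr L(X)$ with $S(0)=I$ and $S(t+s)=S(t)S(s)$. No continuity is assumed unless stated. Our main result appears to be new even for Hilbert spaces.

\begin{theorem}[Renorming]\label{thm:renorm}
Let $S$ be a semigroup on a superreflexive space $X$ with $\sup_t\norm{S(t)}\leq M$. There is an equivalent norm on $X$ which is $p$-smooth and $q$-convex, and for which every $S(t)$ is a contraction. The exponents $1<p\leq2\leq q<\infty$ and all constants depend only on $X$ and $M$.
\end{theorem}

The exponents cannot be independent of $M$ (Remark~\ref{rem:exponent}), and the theorem is false for two-parameter semigroups (Proposition~\ref{prop:two}). It implies that every semigroup satisfies a maximal estimate with the same right-hand side as the driving martingale.

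\begin{theorem}[Maximal estimates for arbitrary semigroups]\label{thm:max}
Let $X$ be separable and superreflexive.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $S$ be a bounded semigroup and let $p$ be as in Theorem~\ref{thm:renorm}. For $p\leq r<\infty$, all $t_1\leq\dots\leq t_n$ in $\I$ and all $X$-valued martingale differences $d_1,\dots,d_n$,
\begin{equation}\label{eq:discrete}
 \E\max_{k\leq n}\Big\|\sum_{j\leq k}S(t_k-t_j)d_j\Big\|^r\leq C\,\E\Big(\sum_{j\leq n}\norm{d_j}^p\Big)^{r/p},
\end{equation}
where $C$ depends only on $X$, $M$ and $r$.
\item For every $C_0$-semigroup $S$ there is $p>1$ with the following property. If $\widetilde N$ is a compensated Poisson random measure with intensity $\mathrm dt\,\nu(\mathrm dz)$ and $g$ is predictable, then
\[
 \E\sup_{t\leq T}\Big\|\int_0^t\!\!\int S(t-s)g(s,z)\,\widetilde N(\mathrm ds,\mathrm dz)\Big\|^p
 \leq C_T\,\E\int_0^T\!\!\int\norm{g(s,z)}^p\,\nu(\mathrm dz)\dd s
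\]
whenever the right-hand side is finite, and the convolution has a c\`adl\`ag version.
\end{enumerate}
\end{theorem}

For analytic semigroups, the critical exponent can be read off from the orbits of the adjoint. We write $\Var_q$ for the $q$-variation of a function on $\R_+$.

\begin{theorem}[The critical exponent]\label{thm:index}
Let $S$ be an exponentially stable analytic semigroup on a Hilbert space $X$, and let $1<p\leq2$. If $S$ is contractive for an equivalent $p$-smooth norm, then
\begin{equation}\label{eq:var}
 \Var_{p'}\big(S(\cdot)^*y\big)\lesssim\norm y,\qquad y\in X.
\end{equation}
Conversely, \eqref{eq:var} implies that $S$ is contractive for an equivalent $\tilde p$-smooth norm for each $1<\tilde p<p$.
\end{theorem}

Brownian noise allows no loss in the exponent. To treat it, call $F\colon(0,\infty)\times X\to[0,\infty)$ a \emph{variation density} for $S$ if it is measurable in the first variable and
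\begin{equation}\label{eq:density}
 \norm{S(a)^*y-S(b)^*y}^2\leq\int_a^bF(t,y)^2\,\frac{\mathrm dt}t,
 \qquad \int_0^\infty F(t,y)^2\,\frac{\mathrm dt}t\lesssim\norm y^2
\end{equation}
for all $0<a<b$ and $y\in X$.

\begin{theorem}[The Brownian endpoint]\label{thm:endpoint}
Let $S$ be an exponentially stable analytic semigroup on a separable Hilbert space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:max} holds, then $S$ has a variation density.
\item If $S$ has a variation density such that each $F(t,\cdot)$ is a seminorm, then \eqref{eq:max} holds, and $U_g$ has a continuous version for every predictable $g\in L^2(\Omega\times\R_+;X)$.
\end{enumerate}
\end{theorem}

We do not know whether the seminorm requirement can be dropped, so this stops short of a characterisation of \eqref{eq:max}. With a bounded $H^\infty$-calculus, (ii) applies with $F(t,y)=C\norm{(tA^*)^{1/2}S(t/2)^*y}$. Both parts go strictly beyond the square function conditions.

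\begin{theorem}[Two examples]\label{thm:examples}
There are compact, exponentially stable analytic semigroups $S_1$ and $S_2$ on separable Hilbert spaces with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S_1$ satisfies \eqref{eq:max}, whereas $S_1^*$ does not. It is not similar to a quasi-contraction semigroup, and its negative generator has no bounded $H^\infty$-calculus.
\item $S_2$ fails \eqref{eq:max}, although its negative generator satisfies the lower square function estimate.
\end{enumerate}
\end{theorem}

For $S_1$ one can take the adjoint of the analytic counterexample of \cite{VvW26}.

\subsection{Proof strategy and organisation}
Section~\ref{sec:type} uses Pisier's method \cite{Pis75} to translate renorming into a martingale inequality in which the semigroup runs for random times between the increments. Section~\ref{sec:renorm} proves this inequality. The key step is Lemma~\ref{lem:basic}: because time is totally ordered, the terms of a convolution evaluated at a random time behave like a basic sequence. The argument of Gurari\u\i, Gurari\u\i{} and James \cite{GG71,Jam72} then gains a power.

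Section~\ref{sec:variation} proves Theorem~\ref{thm:index} and Theorem~\ref{thm:endpoint}(i). For Theorem~\ref{thm:endpoint}(ii), Section~\ref{sec:nest} establishes a martingale inequality for nests of non-orthogonal projections, and Section~\ref{sec:endpoint} writes an analytic semigroup as an average over such nests. The examples are in Section~\ref{sec:examples}.

\subsection{Notation and preliminaries}
All Banach spaces are complex, and $p'$ is the exponent conjugate to $p$.

\subsubsection{Geometry}
Let $\eps$ be a random sign. A norm is \emph{$p$-smooth}, respectively \emph{$q$-convex}, if for some $c\in(0,1]$ and all $x,y$,
\begin{equation}\label{eq:smoothconvex}
 \E\norm{x+c\eps y}^p\leq\norm x^p+\norm y^p,\quad\text{respectively}\quad
 \norm x^q+\norm{cy}^q\leq\E\norm{x+\eps y}^q.
\end{equation}
These inequalities say that the maps
\[
 \ell^p_2(X)\ni(x,y)\mapsto x+c\eps y\in L^p(X),\qquad
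 L^q(X)\ni f\mapsto(\E f,c\,\E\eps f)\in\ell_2^q(X)
\]
are contractions. Hence the dual of a $p$-smooth norm is $p'$-convex. A superreflexive space has an equivalent uniformly convex norm \cite{Enf72}. It also has martingale type $s$ for some $s\in(1,2]$, that is, $\E\norm{\sum d_j}^s\leq C_X^s\sum\E\norm{d_j}^s$ for all martingale differences \cite{Pis75}.

\subsubsection{Functional calculus}
If $-B$ generates an exponentially stable analytic semigroup $R$, then $B$ is invertible and sectorial of angle less than $\pi/2$, and $\sup_t\norm{(tB)^kR(t)}<\infty$ for each $k$. For fixed $1\leq q<\infty$, the quantities
\begin{equation}\label{eq:sq}
 \Big(\int_0^\infty\norm{\psi(tB)y}^q\,\frac{\mathrm dt}t\Big)^{1/q}
\end{equation}
are comparable for any two nonzero functions $\psi$ of class $H_0^\infty$ on a larger sector \cite[Section~6.4]{Haa06}. For $q=2$, the upper and lower square function estimates are the bounds of \eqref{eq:sq} from above and below by multiples of $\norm y$. On a Hilbert space, the upper estimate for $B$ implies the lower one for $B^*$, and the two estimates together are equivalent to a bounded $H^\infty$-calculus \cite[Section~7.3]{Haa06}.

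\section{Martingale type of a semigroup}\label{sec:type}
Let $\eps_1,\eps_2,\dots$ be independent signs and $\F_k=\sigma(\eps_1,\dots,\eps_k)$. A \emph{scheme} is a finite recursion
\begin{equation}\label{eq:scheme}
 u_k=S(h_k)(u_{k-1}+\eps_kv_k),\qquad1\leq k\leq n,
\end{equation}
where $v_k\in X$ is $\F_{k-1}$-measurable and $h_k\in\I$ is $\F_k$-measurable. Unless stated otherwise, $u_0=0$. For $1<p\leq2$, we say that $S$ has \emph{type $p$} if there is $K$ such that all schemes satisfy
\[
 \E\norm{u_n}^p\leq K^p\sum_k\E\norm{v_k}^p.
\]
The three propositions of this section adapt standard arguments. For $S=I$ the first is due to Pisier \cite{Pis75}.

\begin{proposition}\label{prop:pisier}
A semigroup has type $p$ if and only if it is contractive for an equivalent $p$-smooth norm.
\end{proposition}

\begin{proof}
In such a norm, $\E\norm{u_k}^p\leq\E\norm{u_{k-1}}^p+c^{-p}\E\norm{v_k}^p$, which gives type $p$.

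Conversely, assume type $p$. Taking $n=1$ shows $\norm{S(h)}\leq K$. Put $L=2^{p-1}K^p$ and
\[
 V(x)=\sup\Big(\E\norm{u_n}^p-L\sum_k\E\norm{v_k}^p\Big),
\]
where the supremum is over all $n\geq0$, all $h_0\in\I$ and all schemes with $u_0=S(h_0)x$. Then $\norm x^p\leq V(x)\leq L\norm x^p$. As a supremum of convex functions $V$ is convex, and $V(\lambda x)=\abs\lambda^pV(x)$. Thus $V^{1/p}$ is an equivalent norm, and clearly $V(S(h)x)\leq V(x)$.

Two schemes for $x+v$ and $x-v$ can be padded to equal length and joined into one scheme for $x$, with $h_0=0$ and $v_1=v$. Therefore
\[
 \E V(x+\eps v)\leq V(x)+L\norm v^p\leq V(x)+LV(v),
\]
so the norm is $p$-smooth.
\end{proof}

The next proof is the discrete form of the It\^o formula argument of \cite{NZ11,ZBL19}.

\begin{proposition}\label{prop:discrete}
If $S$ has type $p$, then \eqref{eq:discrete} holds for all $p\leq r<\infty$.
\end{proposition}

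\begin{proof}
Use a $p$-smooth contractive norm. The convex function $\Phi=\norm\cdot^p$ is continuously differentiable, with $\norm{\Phi'(x)}=p\norm x^{p-1}$. From \eqref{eq:smoothconvex} and $\Phi(x-d)\geq\Phi(x)-\Phi'(x)d$ we get
\[
 \Phi(x+d)\leq\Phi(x)+\Phi'(x)d+2c^{-p}\Phi(d).
\]
Let $w_k$ be the $k$-th sum in \eqref{eq:discrete}, $w^*=\max_k\norm{w_k}$ and $G=(\sum\norm{d_j}^p)^{1/p}$. We may assume $G\in L^r$, and then $w^*\in L^r$. Write $w_k=x_k+d_k$, where $x_k$ is predictable and $\norm{x_k}\leq\norm{w_{k-1}}$. Then
\[
 \Phi(w_k)\leq\sum_{j\leq k}\Phi'(x_j)d_j+2c^{-p}G^p.
\]
The sum is a real martingale with square function at most $p(w^*)^{p-1}G$. The Burkholder--Davis--Gundy inequality in $L^{r/p}$ and H\"older's inequality give $\norm{w^*}_r^p\lesssim\norm{w^*}_r^{p-1}\norm G_r+\norm G_r^p$. Hence $\norm{w^*}_r\lesssim\norm G_r$.
\end{proof}

\begin{proposition}\label{prop:brownian}
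A $C_0$-semigroup on a separable Hilbert space satisfies \eqref{eq:max} if and only if it has type $2$. In that case $U_g$ has a continuous version whenever the right-hand side of \eqref{eq:max} is finite.
\end{proposition}

\begin{proof}
Assume type $2$. Apply \eqref{eq:discrete} with $r=2$ to $d_j=\int_{t_{j-1}}^{t_j}S(t_j-s)g(s)\dd\beta_s$, where $t_0=0$. This gives \eqref{eq:max} with the supremum over rational times. For step processes with values in $\mathsf D(A)$, the process $U_g$ is a strong solution of $\mathrm dU+AU\dd t=g\dd\beta$, hence continuous. The general case follows by density.

Assume \eqref{eq:max}, and fix a scheme and $\delta\in(0,1)$. Starting from $\theta_0=0$, realise $\eps_k$ as the sign of $\beta_{\theta_{k-1}+\delta}-\beta_{\theta_{k-1}}$ and put $\theta_k=\theta_{k-1}+\delta+h_k$. By martingale representation, $\eps_k=\int_0^\delta\phi_k(s)\dd\beta_{\theta_{k-1}+s}$, where $\int_0^\delta\phi_k^2\dd s$ has conditional mean $1$ at time $\theta_{k-1}$. Let $g(\theta_{k-1}+s)=\phi_k(s)S(s)v_k$ for $0<s\leq\delta$, and $g=0$ at all other times. Then
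\[
 U_g(\theta_k)=S(h_k+\delta)\big(U_g(\theta_{k-1})+\eps_kv_k\big),
\]
and $\E\int\norm g^2\lesssim\sum\E\norm{v_k}^2$ uniformly in $\delta$. Apply \eqref{eq:max} and let $\delta\downarrow0$.
\end{proof}

\section{The renorming theorem}\label{sec:renorm}
We need a class that is stable under passing to random subsequences. A \emph{system} consists of martingale differences $d_1,\dots,d_n$ on a finite filtered probability space $\Omega$, together with $\I$-valued random variables $t_1\leq\dots\leq t_n\leq\tau$ such that $(t_j)$ is predictable. We put
\[
 f_k=\sum_{j\leq k}S(\tau-t_j)d_j.
\]
A scheme is a system with $d_j=\eps_jv_j$, $t_j=h_1+\dots+h_{j-1}$ and $\tau=h_1+\dots+h_n$, and then $f_n=u_n$.

In the next two lemmas $X$ is uniformly convex and has martingale type $s$, we fix $1<r<s$, and $\sup_t\norm{S(t)}\leq M$. Constants depend only on these data. The sequence $(f_k)$ is not adapted, so $f_k$ is not a conditional expectation of $f_n$. The following lemma is a substitute.

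\begin{lemma}[Partial sums]\label{lem:basic}
For every system and every $k\leq n$,
\[
 \norm{f_k}_{L^r(\Omega;X)}\lesssim\norm{f_n}_{L^r(\Omega;X)}+\Big(\sum_{j\leq n}\E\norm{d_j}^s\Big)^{1/s}.
\]
\end{lemma}

\begin{proof}
Fix an atom of the $k$-th $\sigma$-algebra, and write $\P_0$ and $\E_0$ for conditioning on it. Let $\Gamma=(\sum_j\E_0\norm{d_j}^s)^{1/s}$. For each value $t$ taken by $\tau$ on this atom, put
\[
 \phi(t)=\sum_{j\leq k}S(t-t_j)d_j,\qquad
 Z(t)=\sum_{j>k}\one_{\{t_j\leq t\}}S(t-t_j)d_j.
\]
Under $\P_0$ the vector $\phi(t)$ is deterministic, and $f_k=\phi(\tau)$. Since $t$ is fixed and $(t_j)$ is predictable, $Z(t)$ is a sum of martingale differences. Thus $(\E_0\norm{Z(t)}^s)^{1/s}\leq C_XM\Gamma$. The semigroup law gives
\[
 \phi(t)=S(t-\tau)f_n-Z(t)\qquad\text{on }\{\tau\leq t\}.
\]
Average this identity over $\{\tau\leq t\}$, an event of probability $\pi(t):=\P_0(\tau\leq t)>0$. If $f^*$ is the decreasing rearrangement of $\norm{f_n}$ under $\P_0$, we obtain
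\[
 \norm{\phi(t)}\leq\Psi(\pi(t)),\qquad
 \Psi(u):=\frac Mu\int_0^uf^*(x)\dd x+C_XM\Gamma u^{-1/s}.
\]
The function $\Psi$ is nonincreasing and $\P_0(\pi(\tau)\leq u)\leq u$. By Hardy's inequality, and since $r<s$,
\[
 \E_0\norm{f_k}^r\leq\int_0^1\Psi(u)^r\dd u\lesssim\E_0\norm{f_n}^r+\Gamma^r.
\]
Now average over the atoms and use $\E\Gamma^r\leq(\E\Gamma^s)^{r/s}$.
\end{proof}

\begin{lemma}[Gain of a power]\label{lem:gain}
There is $\gamma\in[\frac12,1)$ such that all systems satisfy
\begin{equation}\label{eq:gain}
 \E\norm{f_n}\lesssim n^\gamma\max_j\norm{d_j}_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\norm{d_j}_\infty\leq1$. The space $E=L^r(\Omega;X)\oplus_2L^s(\Omega;\ell^s(X))$ is uniformly convex, with a modulus independent of $\Omega$ \cite{Day41}. With $(e_j)$ the unit vectors of $\ell^s$, put
\[
 z_j=\big(S(\tau-t_j)d_j,\ e_j\otimes d_j\big)\in E,\qquad\norm{z_j}\leq M+1.
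\]
Let $x$ and $y$ be the sums of the $z_j$ over two consecutive blocks of indices. Apply Lemma~\ref{lem:basic} to the differences which equal $d_j$ on the first block, $-d_j$ on the second, and $0$ elsewhere. This gives $\norm x\leq K\norm{x-y}$ with a uniform constant $K$.

Suppose $\norm x,\norm y\leq\rho$. Either $\norm x\leq\rho/2$, or $\norm{x-y}\geq\rho/(2K)$. By the triangle inequality in the first case and uniform convexity in the second, $\norm{x+y}\leq2^\gamma\rho$ for a uniform $\gamma\in[\frac12,1)$. By induction, a block of length $2^m$ has norm at most $(M+1)2^{\gamma m}$. Padding with zeros gives \eqref{eq:gain}.
\end{proof}

\begin{lemma}[Extrapolation]\label{lem:extra}
If a bounded semigroup satisfies \eqref{eq:gain} with $\gamma\in[\frac12,1)$, then it has type $p$ for all $1<p<1/\gamma$.
\end{lemma}

\begin{proof}
For a scheme put $G=(\sum\norm{v_j}^p)^{1/p}$. We first show that
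\begin{equation}\label{eq:weak}
 \E\norm{u_n}\leq C\norm G_\infty.
\end{equation}
Assume $G\leq1$ and fix $m\geq0$. Let $j_1<j_2<\cdots$ be the indices with $2^{-m-1}<\norm{v_j}\leq2^{-m}$. There are at most $2^{(m+1)p}$ of them. Once they are exhausted put $j_i=n+1$, with $d_{n+1}=0$ and $t_{n+1}=\tau$. Each $j_i-1$ is a stopping time, so $(d_{j_i},t_{j_i})_i$ and $\tau$ form a system for the filtration $(\F_{j_{i+1}-1})_{i\geq0}$. By \eqref{eq:gain}, these indices contribute at most $C2^{(m+1)p\gamma-m}$ to $\E\norm{u_n}$. Summing over $m$ proves \eqref{eq:weak}.

We conclude by Burkholder's good-$\lambda$ method \cite{Bur73}. Pass to the norm $\sup_t\norm{S(t)x}$, so that $S$ is contractive, and put $u^*=\max_k\norm{u_k}$. Fix $\lambda>0$ and $\delta\in(0,1)$. Let $\mu$ and $\nu$ be the first indices at which $\norm{u_k}$ exceeds $\lambda$ and $3\lambda$. Define a new scheme by
\[
 \tilde v_j=v_j\one_{\{\mu<j\leq\nu,\ \sum_{i\leq j}\norm{v_i}^p\leq(\delta\lambda)^p\}},
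 \qquad\tilde h_j=h_j\one_{\{j\leq\nu\}}.
\]
On $\{u^*>3\lambda,\ G\leq\delta\lambda\}$ we have $\norm{u_\mu}\leq2\lambda$ and $u_\nu=S(h_{\mu+1}+\dots+h_\nu)u_\mu+\tilde u_n$, so that $\norm{\tilde u_n}>\lambda$. Applying \eqref{eq:weak} on each atom of $\F_\mu$ in $\{\mu\leq n\}$ yields
\[
 \P(u^*>3\lambda,\ G\leq\delta\lambda)\leq C\delta\,\P(u^*>\lambda).
\]
Hence $3^{-p}\E(u^*)^p\leq C\delta\,\E(u^*)^p+\delta^{-p}\E G^p$, and it remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
By Lemmas~\ref{lem:gain} and~\ref{lem:extra} and Proposition~\ref{prop:pisier}, $S$ is contractive on a $p_0$-smooth renorming $X_0$ of $X$ for some $p_0>1$. The same applies to $S^*$ on $X^*$. By duality, $S$ is also contractive on a $q_1$-convex renorming $X_1$ for some $q_1<\infty$. It is then contractive on the complex interpolation space $[X_0,X_1]_{1/2}$, which is again a renorming of $X$.

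On any Banach space, the first map after \eqref{eq:smoothconvex} is contractive for $p=1$, and the second for $q=\infty$. Interpolating these maps shows that $[X_0,X_1]_{1/2}$ is $p$-smooth and $q$-convex with $2/p=1+1/p_0$ and $q=2q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Part (i) follows from Theorem~\ref{thm:renorm} and Propositions~\ref{prop:pisier} and~\ref{prop:discrete}. For (ii), multiplying $S(t)$ by $e^{-\omega t}$ reduces us to bounded $S$. Since $X$ is $p$-smooth in an equivalent norm, the stochastic integral satisfies $\E\norm{\iint g\dd\widetilde N}^p\lesssim\E\iint\norm g^p$; see \cite{ZBL19}. Now repeat the first paragraph of the proof of Proposition~\ref{prop:brownian}, with $r=p$ and with c\`adl\`ag paths in place of continuous ones.
\end{proof}

\begin{remark}
Theorem~\ref{thm:renorm} transfers isomorphic results on contractions of $q$-convex spaces to all power bounded operators on superreflexive spaces. For instance, by \cite[Theorem~1.4]{AR15} the ergodic averages of a unit vector have $O(\eta^{-q-1}\log(1/\eta))$ fluctuations of size $\eta$.
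\end{remark}

The total order of time, used in Lemma~\ref{lem:basic}, is essential.

\begin{proposition}[Two commuting operators]\label{prop:two}
There are commuting power bounded operators $T_1,T_2$ on a Hilbert space which are not both contractive for any equivalent uniformly smooth norm. Their adjoints are not both contractive for any equivalent uniformly convex norm.
\end{proposition}

\begin{proof}
The matrices $N_\pm=\big(\begin{smallmatrix}1&\pm1\\0&0\end{smallmatrix}\big)$ satisfy $N_\eps N_{\eps'}=N_{\eps'}$. For a finite nonempty interval $J\subseteq\mathbb N_0$, let $\hat J$ be the smallest dyadic interval containing it. For $J'\subseteq J$ put $N(J',J)=I$ if $\hat J'=\hat J$. Otherwise put $N(J',J)=N_+$ or $N_-$, according as $J'$ lies in the right or left half of $\hat J$. Then $N(J'',J')N(J',J)=N(J'',J)$.

On the $\ell^2$-sum of copies of $\C^2$ indexed by these intervals, define
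\[
 T_i(\delta_J\otimes\xi)=\delta_{J'}\otimes N(J',J)\xi.
\]
Here $J'$ is $J$ without its first point if $i=1$, and without its last point if $i=2$. The value is $0$ if $J'$ is empty. The two operators commute and $\norm{T_1^aT_2^b}\leq\sqrt2$.

Let $J_0=[0,2^n)$, and let $J_k$ be the half of $J_{k-1}$ selected by $\eps_k$. The vectors $u_k=k\,\delta_{J_k}\otimes e_1$ and $v_k=\delta_{J_{k-1}}\otimes e_2$ satisfy $u_k=R_k(u_{k-1}+\eps_kv_k)$, where $R_k$ is a power of $T_1$ or $T_2$. Suppose both operators are contractive for an equivalent norm $\abs\cdot$ with modulus of smoothness $\varrho(t)=o(t)$. Then $\E\abs{u_k}\leq\E\abs{u_{k-1}}+Ck\varrho(C/k)$ for $k\geq2$. This gives $n\lesssim\E\abs{u_n}=o(n)$, a contradiction. The last assertion follows by duality.
\end{proof}

\section{Variation of the adjoint orbits}\label{sec:variation}
The idea of testing a maximal estimate with the Poisson semigroup and Brownian exit times comes from \cite[Section~2]{VvW26}. In a convex norm, it controls whole increments of an orbit.

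\begin{lemma}\label{lem:poisson}
Let $-B$ generate a contraction semigroup on a space with a $q$-convex norm, and let $P_r=e^{-rB^{1/2}}$. Then for $0\leq a<b$,
\[
 (c/2)^q\norm{P_ay-P_by}^q\leq\tfrac12\big(\norm{P_ay}^q-\norm{P_by}^q\big).
\]
\end{lemma}

\begin{proof}
With $h=(b-a)/2$ we have
\[
 e^{-b\sqrt z}=\frac{e^{-h\sqrt z}}{\cosh(h\sqrt z)}\cdot\frac{e^{-a\sqrt z}+e^{-b\sqrt z}}2.
\]
The functions $e^{-r\sqrt z}$ and $1/\cosh(h\sqrt z)$ are the Laplace transforms of Brownian hitting and exit times. So this is a convolution identity between probability measures on $\R_+$. Integrating the semigroup against them gives $\norm{P_by}\leq\norm{\frac12(P_ay+P_by)}$. Now apply \eqref{eq:smoothconvex} to $\frac12(P_ay+P_by)$ and $\frac12(P_ay-P_by)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Put $q=p'$ and $B=A^*$. Suppose $S$ is contractive for a $p$-smooth norm. Lemma~\ref{lem:poisson}, applied in the dual norm, gives $\Var_q(P_\cdot y)\lesssim\norm y$ by telescoping. Use the points $\theta2^j$, $j\in\Z$, and integrate over $\theta\in[1,2]$. This bounds \eqref{eq:sq} by $C\norm y$ for $\psi(z)=e^{-\sqrt z}-e^{-2\sqrt z}$, and hence for every $\psi\in H_0^\infty$.

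Apply this to $\chi(z)=e^{-z}-e^{-\sqrt z}$ and to $z\chi'(z)$. It follows that $f(\sigma)=\chi(e^\sigma B)y$ has norm at most $C\norm y$ in $W^{1,q}(\R;X)$. Moreover,
\[
 \norm{f(a)-f(b)}^q\lesssim\int_a^b\big(\norm f^q+\norm{f'}^q\big)\dd\sigma.
\]
This is H\"older's inequality if $b-a\leq1$, and the Sobolev embedding on the two end intervals of length one otherwise. Thus $f$ has $q$-variation at most $C\norm y$. Since $S(t)^*=P_{\sqrt t}+\chi(tB)$, we obtain \eqref{eq:var}.

Conversely, assume \eqref{eq:var}. Take a system with $n=2^m$ and $\norm{d_j}\leq1$, and write $d(J)=\sum_{j\in J}d_j$. For a unit vector $y$ put $y_j=S(\tau-t_j)^*y$. At each point of $\Omega$,
\[
 \langle f_n,y\rangle=\langle d([1,n]),y_1\rangle+\sum_J\langle d(J^+),y_{\min J^+}-y_{\min J}\rangle,
\]
where $J$ runs over the dyadic subintervals of $[1,n]$ with at least two points and $J^+$ is the right half. By \eqref{eq:var}, the intervals of one length contribute at most $C(\sum_J\norm{d(J^+)}^p)^{1/p}$, uniformly in $y$. As $\E\norm{d(J)}^p\leq\abs J^{p/2}\leq\abs J$, we get $\E\norm{f_n}\lesssim(m+1)n^{1/p}$. Lemma~\ref{lem:extra} and Proposition~\ref{prop:pisier} finish the proof.
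\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}\textup{(i)}]
By Propositions~\ref{prop:brownian} and~\ref{prop:pisier} and Theorem~\ref{thm:index}, \eqref{eq:var} holds with $p=2$. Let $\omega(t)$ be the square of the $2$-variation of $S(\cdot)^*y$ on $[0,t]$. Then $\omega\lesssim\norm y^2$ and $\norm{S(a)^*y-S(b)^*y}^2\leq\omega(b)-\omega(a)$. The orbit is locally Lipschitz on $(0,\infty)$, and hence so is $\omega$. Take $F(t,y)^2=t\omega'(t)$.
\end{proof}

\section{Nests of projections}\label{sec:nest}
Let $0=Q_0,Q_1,\dots,Q_N=I$ be bounded operators on a Hilbert space $H$ with $Q_aQ_b=Q_{a\wedge b}$. Put $Q_{a,b}=Q_b-Q_a$ if $a<b$, and $Q_{a,b}=0$ otherwise.

\begin{proposition}\label{prop:nest}
Suppose that there are seminorms $F_1,\dots,F_N$ on $H$ such that for all $a,b$ and $y$,
\begin{equation}\label{eq:nest}
 \norm{Q_{a,b}^*y}^2\leq\sum_{a<t\leq b}F_t(y)^2,\qquad\sum_{t=1}^NF_t(y)^2\leq D^2\norm y^2.
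\end{equation}
Let $u_0=0$ and $u_k=Q_{\ell_k}(u_{k-1}+\eps_kv_k)$, where $(v_k)$ is predictable and $(\ell_k)$ is adapted to $(\F_k)$. Then
\[
 \E\norm{u_n}^2\leq C_D^2\sum_k\E\norm{v_k}^2,
\]
where $C_D$ depends only on $D$.
\end{proposition}

We split each increment at a predictable level. The part above this level is unlikely to survive the later projections, and will be absorbed. The part below it is likely to survive, and will be compared with a martingale.

\begin{proof}
Fix $n$ and the nest, and let $K<\infty$ be the best constant in place of $C_D$. Normalise $\sum\E\norm{v_k}^2=1$, and note that $\norm{Q_{a,b}}\leq D$. Put $d_k=\eps_kv_k$, $m_k=\min_{k\leq j\leq n}\ell_j$ and $m_{n+1}=N$. Then $u_n=\sum_kQ_{m_k}d_k$. Fix $\delta\in(0,\frac14)$ and an $\F_n$-measurable $y$ with $\E\norm y^2\leq1$.

\smallskip
\emph{Step 1: the splitting.}
Let $q_k=\max\{a:\P(m_{k+1}\geq a\mid\F_k)\geq\delta\}$. We define stopping times $\sigma_i$ and levels $c_i\geq q_{\sigma_i}$, starting from $\sigma_0=0$ and $c_0=q_0$. Put
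\[
 \mu_i=m_{\sigma_i+1},\qquad\cA_i=\{\mu_i>c_i\},
\]
so that $\P(\cA_i\mid\F_{\sigma_i})<\delta$. If $\sigma_i<n$, let $\sigma_{i+1}\leq n$ be the first $k>\sigma_i$ with $\P(\cA_i\mid\F_k)\notin(0,2\delta)$. Otherwise let $\sigma_{i+1}=n$. Set
\[
 \cB_i=\{\P(\cA_i\mid\F_{\sigma_{i+1}})\geq2\delta\},\qquad
 c_{i+1}=\max\{c_i\wedge\ell_{\sigma_{i+1}},\,q_{\sigma_{i+1}}\}.
\]
Once $\sigma_i=n$ we have $c_i=N$, and neither $\cA_i$ nor $\cB_i$ occurs. A nonnegative dyadic martingale at most doubles in one step. Together with optional stopping, this gives
\begin{equation}\label{eq:prob}
 \P(\cA_i\mid\F_{\sigma_{i+1}})\leq4\delta,\qquad\P(\cB_i\mid\F_{\sigma_i})\leq\tfrac12.
\end{equation}
We have $\ell_k>c_i$ for $\sigma_i<k<\sigma_{i+1}$, because $\cA_i$ is still possible at these times. On $\cB_i$ the same holds for $k=\sigma_{i+1}$. Consequently $\cA_i=\cB_i\cap\{\mu_{i+1}>c_i\}$, and $c_{i+1}>c_i$ on $\cB_i$.

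Define the predictable process $c(k)=c_i$ for $\sigma_i<k\leq\sigma_{i+1}$. Put $d_k'=Q_{c(k)}d_k$ and $d_k''=d_k-d_k'$, and split $u_n=u'+u''$ accordingly.

\smallskip
\emph{Step 2: the upper part.}
Let
\[
 w_i=\sum_{\sigma_i<k\leq\sigma_{i+1}}Q_{\min\{\ell_k,\dots,\ell_{\sigma_{i+1}}\}}d_k''.
\]
Each $w_i$ is the final value of a recursion of the type under consideration, so $\sum_i\E\norm{w_i}^2\leq K^2D^2$. We have $u''=\sum_iQ_{c_i,\mu_{i+1}}w_i$. The $i$-th term vanishes off $\cB_i$, since there either $\ell_{\sigma_{i+1}}\leq c_i$ and $w_i=0$, or $\mu_{i+1}\leq c_i$. Thus
\[
 \E\langle u'',y\rangle=\sum_i\E\langle w_i,\eta_i\rangle,\qquad
 \eta_i:=\one_{\cB_i}\E(Q^*_{c_i,\mu_{i+1}}y\mid\F_{\sigma_{i+1}}).
\]
Let $\nu_i$ be the minimum of $\ell_k$ over $\sigma_i<k\leq\sigma_{i+1}$, with $\min\varnothing=N$, so that $\mu_i=\nu_i\wedge\mu_{i+1}$. On $\cB_i$,
\[
 Q^*_{c_i,\mu_{i+1}}=Q^*_{c_i,c_{i+1}\wedge\mu_{i+1}}+\one_{\cB_{i+1}}Q^*_{\nu_{i+1}}Q^*_{c_{i+1},\mu_{i+2}}.
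\]
Hence $\eta_i=\xi_i+\one_{\cB_i}\E(Q^*_{\nu_{i+1}}\eta_{i+1}\mid\F_{\sigma_{i+1}})$, where
\[
 \xi_i=\E(\one_{\cA_i}Q^*_{c_i,c_{i+1}\wedge\mu_{i+1}}y\mid\F_{\sigma_{i+1}}).
\]
Every $Q_a^*$ is contractive for the norm $\abs x=\max_a\norm{Q_a^*x}$, and $\norm x\leq\abs x\leq D\norm x$. Since $\eta_{i+1}$ vanishes off $\cB_{i+1}$, the Cauchy--Schwarz inequality and \eqref{eq:prob} give
\[
 (1-2^{-1/2})\Big(\sum_i\E\abs{\eta_i}^2\Big)^{1/2}\leq\Big(\sum_i\E\abs{\xi_i}^2\Big)^{1/2}.
\]
The sequence $c_i\wedge\mu_i$ is nondecreasing, and equals $c_i$ on $\cA_i$. So the intervals of levels occurring in the $\xi_i$ are disjoint. By \eqref{eq:prob} and \eqref{eq:nest}, $\sum_i\E\abs{\xi_i}^2\leq4\delta D^4$. Altogether,
\begin{equation}\label{eq:upper}
 \abs{\E\langle u'',y\rangle}\leq7D^3\sqrt\delta\,K.
\end{equation}

\smallskip
\emph{Step 3: trials.}
Put $c(0)=\ell_0=0$. By construction $c(k+1)\geq c(k)\wedge\ell_k$, and strict inequality forces $c(k+1)=q_k$. Fix $t\in\{1,\dots,N\}$. We say that a \emph{$t$-trial starts at time $k$} if $c(k)\wedge\ell_k<t\leq c(k+1)$. It consists of the indices $k+1,\dots,k'$, where $k'$ is the first index after $k$ with $\ell_{k'}<t$. If there is no such index, we put $k'=n$ and call the trial successful.

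The $t$-trials partition $\{k:c(k)\geq t\}$, and only the last one can be successful. A trial starting at time $k$ is successful with conditional probability at least $\delta$, because $q_k\geq t$. Hence the number $N_t(k)$ of $t$-trials starting at or after time $k$ satisfies
\begin{equation}\label{eq:geometric}
 \E\big((1+N_t(k))^2\mid\F_k\big)\lesssim\delta^{-2}.
\end{equation}
For $a<t$ we also have
\begin{equation}\label{eq:conditioned}
 \E\big(N_t(k)\one_{\{m_{k+1}>a\}}\mid\F_k\big)\leq\delta^{-1}\P(m_{k+1}>a\mid\F_k).
\end{equation}
Indeed, for $j\geq k$ let $\mathcal C_j\in\F_j$ be the event that a $t$-trial starts at time $j$ and $\ell_{k+1},\dots,\ell_j>a$. Then $N_t(k)\one_{\{m_{k+1}>a\}}\leq\sum_j\one_{\mathcal C_j}$. The events $\mathcal C_j\cap\{m_{j+1}\geq t\}$ are disjoint subsets of $\{m_{k+1}>a\}$, and have conditional probabilities at least $\delta\,\P(\mathcal C_j\mid\F_k)$.

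\smallskip
\emph{Step 4: the size of what is removed.}
For $0\leq a<N$ let $L_a=\max\{k\geq0:\ell_k\leq a\}$, and put $L_{-1}=0$. Then $m_k=a$ exactly for $k\in(L_{a-1},L_a]$. Let $W_a$ be the sum of the $d'_k$ over this interval, and let $b_a$ be the maximum of $c(k)$ over it, with $b_a=0$ if it is empty.

Let $\Pi_a$ be the \emph{orthogonal} projection onto the range of $Q_a$, and put $\kappa_a=(I-\Pi_a)W_a$. Since $W_a$ lies in the range of $Q_{b_a}$ and $(I-Q_a)\Pi_a=0$,
\begin{equation}\label{eq:lower}
 u'=\sum_kd_k'-\sum_{a<N}Q_{a,b_a}\kappa_a.
\end{equation}
The first sum is a martingale with $L^2$-norm at most $D$. We claim that
\begin{equation}\label{eq:kappa}
 \sum_a\E\norm{\kappa_a}^2\lesssim\delta^{-2}D^2.
\end{equation}

Put $E_t=\Pi_t-\Pi_{t-1}$, so that $\norm{\kappa_a}^2=\sum_{t>a}\norm{E_tW_a}^2$. Note that $E_td_k'=0$ unless $k$ belongs to a $t$-trial. If $a<t$, then $\ell_k<t$ at $k=L_{a-1}$ and at $k=L_a$. So each $t$-trial is contained in $(L_{a-1},L_a]$ or disjoint from it. Let $X_{t,l}$ be the sum of $E_td'_k$ over the $l$-th $t$-trial, and $R_{t,l}$ the number of later $t$-trials. Then
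\[
 \sum_{a<t}\norm{E_tW_a}^2\leq\Big(\sum_l\norm{X_{t,l}}\Big)^2\leq2\sum_l(1+R_{t,l})^2\norm{X_{t,l}}^2.
\]
Apply \eqref{eq:geometric} at the end of the $l$-th trial. Membership of that trial is predictable, so $\sum_l\E\norm{X_{t,l}}^2=\sum_k\E\norm{E_td'_k}^2$. Summing over $t$ proves \eqref{eq:kappa}.

\smallskip
\emph{Step 5: a Carleson embedding.}
Let $\cH_a$ be generated by $L_a$ and $\eps_1,\dots,\eps_{L_a}$. These data determine $L_{a-1}$, so $(\cH_a)_{a<N}$ is a filtration, and $\kappa_a$ and $b_a$ are adapted to it. Each atom of $\cH_a$ is the intersection of an atom of some $\F_k$ with $\{m_{k+1}>a\}$, and $L_a=k$ on it.

Fix $t$ and put $\gamma_a=\one_{\{a<t\leq b_a\}}$. If $\gamma_{a'}=1$, then $(L_{a'-1},L_{a'}]$ contains a $t$-trial. Thus \eqref{eq:conditioned} gives
\[
 \E\Big(\sum_{a'\geq a}\gamma_{a'}\Bigm|\cH_a\Big)\leq1+\delta^{-1}\leq2\delta^{-1}.
\]
Let $y_a=\E(y\mid\cH_a)$ and $\phi_a=\max_{a'\leq a}\E(F_t(y)\mid\cH_{a'})$, with $\phi_{-1}=0$. As $F_t$ is a seminorm, $F_t(y_a)\leq\phi_a$. This is the only use of the convexity of $F_t$. By Doob's inequality,
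\[
 \E\sum_a\gamma_aF_t(y_a)^2\leq\E\sum_a(\phi_a^2-\phi_{a-1}^2)\sum_{a'\geq a}\gamma_{a'}\leq8\delta^{-1}\E F_t(y)^2.
\]
Summing over $t$ and using \eqref{eq:nest}, we find $\sum_a\E\norm{Q^*_{a,b_a}y_a}^2\leq8\delta^{-1}D^2$.

Since $\E\langle Q_{a,b_a}\kappa_a,y\rangle=\E\langle\kappa_a,Q^*_{a,b_a}y_a\rangle$, we can combine this with \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:kappa} to obtain
\[
 K\leq D+CD^2\delta^{-3/2}+7D^3\sqrt\delta\,K,
\]
with $C$ absolute. Choose $\delta$ so that $7D^3\sqrt\delta\leq\frac12$.
\end{proof}

\section{The Brownian endpoint}\label{sec:endpoint}
Parameters add under composition in a semigroup, whereas in a nest only the extreme one matters. The following random ultrametric, a form of Kakutani's interval splitting, converts one rule into the other.

\begin{lemma}\label{lem:ultra}
There are positive random variables $\rho(s,t)$, $s<t$, such that
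\[
 \P(\rho(s,t)\leq\lambda)=\Big(1-\frac{t-s}\lambda\Big)_+^2,\qquad
 \rho(s,u)=\max\{\rho(s,t),\rho(t,u)\}\ \text{ a.s.\ for }s<t<u.
\]
\end{lemma}

\begin{proof}
Take a Poisson point process of unit intensity on $\R\times\R_+$. Let $\zeta$ be the height of the lowest point above $(s,t]$. Let $\rho(s,t)$ be the length of the largest open interval containing $(s,t)$ above which no point is lower than $\zeta$. Then $\zeta=e_0/(t-s)$ and $\rho(s,t)=t-s+(e_1+e_2)/\zeta$, with independent standard exponential variables $e_i$. Hence $(t-s)/\rho(s,t)=e_0/(e_0+e_1+e_2)$, which exceeds $x\in[0,1]$ with probability $(1-x)^2$.

If the lowest point above $(s,u]$ lies above $(s,t]$, then the intervals defining $\rho(s,u)$ and $\rho(s,t)$ coincide and contain the one defining $\rho(t,u)$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}\textup{(ii)}]
By Proposition~\ref{prop:brownian} it suffices to prove type $2$. By strong continuity we may restrict to schemes with all $h_k>0$. The operators
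\[
 \Theta(\mu)=\frac12\int_\mu^\infty(\lambda A)^3S(\lambda)\,\frac{\mathrm d\lambda}\lambda
 =\big(I+\mu A+\tfrac12\mu^2A^2\big)S(\mu),\qquad\mu>0,
\]
are uniformly bounded. Take $\rho$ from Lemma~\ref{lem:ultra}, independent of the signs. By Fubini's theorem and integration by parts,
\[
 \E\,\Theta(\rho(s,t))=\frac12\int_{t-s}^\infty(\lambda-(t-s))^2A^3S(\lambda)\dd\lambda=S(t-s).
\]
Put $t_k=h_1+\dots+h_{k-1}$. By Jensen's inequality it is enough to estimate $\sum_k\Theta(\rho(t_k,t_{n+1}))\eps_kv_k$ for a fixed realisation of $\rho$, with a constant independent of it.

Choose $\lambda_0>\dots>\lambda_N>0$, with $N\geq1$, containing the finitely many values of the variables $\rho(t_k,t_{k+1})$, and write $\rho(t_k,t_{k+1})=\lambda_{\ell_k}$. Then $(\ell_k)$ is adapted, and $\rho(t_k,t_{n+1})=\lambda_{m_k}$ with $m_k=\min_{j\geq k}\ell_j$. We will construct a nest satisfying \eqref{eq:nest} and operators $V\colon X\to H$ and $J\colon H\to X$ such that
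\begin{equation}\label{eq:factor}
 \Theta(\lambda_a)=\Theta(\lambda_0)+V^*Q_aJ^*,
\end{equation}
with $D$, $\norm V$ and $\norm J$ bounded independently of the $\lambda_a$. This will finish the proof: the first term in \eqref{eq:factor} produces a martingale, and Proposition~\ref{prop:nest} applies to the second.

Let $\Lambda=[\lambda_N,\lambda_0]$. For $\eta\in L^2:=L^2(\Lambda,\mathrm d\lambda/\lambda;X)$ and $y\in X$, set
\[
 J\eta=\int_\Lambda\lambda A^*S(\lambda/2)^*\eta(\lambda)\,\frac{\mathrm d\lambda}\lambda,\qquad
 (Vy)(\lambda)=\tfrac12(\lambda A^*)^2S(\lambda/2)^*y.
\]
Let $H$ be $L^2$ with the Hilbert norm $(\norm\eta_{L^2}^2+\norm{J\eta}^2)^{1/2}$. Define $Q_a$ by letting its adjoint $Q_a^*$ in $H$ be multiplication by $\one_{(\lambda_a,\lambda_0]}$. Then $JQ_a^*V=\Theta(\lambda_a)^*-\Theta(\lambda_0)^*$, which is \eqref{eq:factor}. In particular $JV$ is uniformly bounded, and $\norm J\leq1$. By \eqref{eq:density},
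\[
 \int_0^\infty\norm{S(t)^*y-S(2t)^*y}^2\,\frac{\mathrm dt}t\lesssim\norm y^2.
\]
So $A^*$ satisfies the upper square function estimate, and $\norm V\lesssim1$.

It remains to verify \eqref{eq:nest}. For $\mu\in\Lambda$ put
\[
 \eta^\sharp(\mu)=\int_\Lambda\min\Big\{\frac\lambda\mu,\frac\mu\lambda\Big\}\norm{\eta(\lambda)}\,\frac{\mathrm d\lambda}\lambda.
\]
Then $\norm{\eta^\sharp}_{L^2}\leq2\norm\eta_{L^2}$, and $\eta^\sharp$ varies by at most a factor $2$ on $[\mu,2\mu]$. Analyticity gives
\[
 \big\|(\one_{\{\lambda>\mu\}}-S(\mu))\lambda AS(\lambda/2)\big\|\lesssim\min\{\lambda/\mu,\mu/\lambda\},
\]
and therefore $\norm{J(\one_{(\mu,\lambda_0]}\eta)-S(\mu)^*J\eta}\lesssim\eta^\sharp(\mu)$. We deduce that for $\mu<\mu'$ in $\Lambda$,
\begin{equation}\label{eq:lift}
 \norm{\one_{(\mu,\mu']}\eta}_H^2\leq C\int_\mu^{\mu'}\big(\norm{\eta(\lambda)}^2+\eta^\sharp(\lambda)^2+F(\lambda,J\eta)^2\big)\frac{\mathrm d\lambda}\lambda.
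\end{equation}
Indeed, if $\mu'\leq2\mu$ this is the Cauchy--Schwarz inequality. Otherwise use the preceding bound at $\mu$ and at $\mu'$, together with \eqref{eq:density}.

Define $F_t(\eta)^2$ as the right-hand side of \eqref{eq:lift} for $(\mu,\mu')=(\lambda_t,\lambda_{t-1})$. Each $F_t$ is a seminorm, and \eqref{eq:nest} follows from \eqref{eq:lift} and \eqref{eq:density}.
\end{proof}

\section{Examples}\label{sec:examples}
We use the Schauder multipliers of \cite[Section~3]{VvW26} with more general weights. Fix $0<\alpha<1$. Let $v$ be a Muckenhoupt $A_2$ weight on $\mathbb T=(-\frac12,\frac12]$ with $1\leq v(\theta)\leq\abs\theta^{-\alpha}$. Constants in this section depend only on $\alpha$ and the $A_2$ constant of $v$.

Let $(f_n)_{n\geq1}$ list the exponentials $e_k(\theta)=e^{2\pi ik\theta}$ in the order $k=0,-1,1,-2,2,\dots$. The Riesz projection is bounded on $L^2(\mathbb T,v)$, so $(f_n)$ is a Schauder basis \cite{HMW73}. The operator $Bf_n=4^nf_n$ is the negative generator of a compact analytic semigroup $R_v$ \cite[Section~9.1]{Haa06}. Summation by parts gives $\norm{R_v(t)}\lesssim e^{-4t}$ and $\norm{tBR_v(t)}\lesssim1$.

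Let $\Sigma(t)$ be the basis projection onto the $f_n$ with $4^nt\leq1$. For $y=\sum y_nf_n$ put
\[
 y^\sharp(t)=\sum_n\min\{4^nt,(4^nt)^{-1}\}\abs{y_n}.
\]
Since $\norm{f_n}\lesssim1$ and $\sum\abs{y_n}^2\leq\norm y^2$, we have
\begin{equation}\label{eq:sharp}
 \norm{R_v(t)y-\Sigma(t)y}+\norm{tBR_v(t)y}\lesssim y^\sharp(t),\qquad
 \int_0^\infty y^\sharp(t)^2\,\frac{\mathrm dt}t\lesssim\norm y^2.
\end{equation}
In particular, $B$ satisfies the upper square function estimate.

The next lemma is a form, with seminorms, of Rubio de Francia's inequality for power weights; see \cite{RdF85,DFPR23} for that inequality.

\begin{lemma}\label{lem:rdf}
Let $v=\abs\theta^{-\alpha}$. There are seminorms $(G_k)_{k\in\Z}$ on $L^2(\mathbb T,v)$ such that for all finite intervals $J\subseteq\Z$,
\[
 \Big\|\sum_{k\in J}\hat y(k)e_k\Big\|^2\lesssim\sum_{k\in J}G_k(y)^2,\qquad\sum_{k\in\Z}G_k(y)^2\lesssim\norm y^2.
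\]
\end{lemma}

\begin{proof}
For an interval $I\subseteq\Z$ write $\hat y(I)=\sum_{k\in I}\hat y(k)$. We have
\[
 \sum_{m\geq0}2^{m(\alpha-2)}\frac{\sin^2(2^m\pi\theta)}{\sin^2(\pi\theta)}\eqsim\abs\theta^{-\alpha}.
\]
Parseval's identity therefore gives
\begin{equation}\label{eq:besov}
 \norm y^2\eqsim\sum_{m\geq0}2^{m(\alpha-1)}\gamma_m^2,\qquad\gamma_m^2:=2^{-m}\sum_{\abs I=2^m}\abs{\hat y(I)}^2.
\end{equation}
Let $s_m(k)$ be the maximum of $\abs{\hat y(I)}$ over intervals $I\subseteq[k-2^m,k+2^m]$, and put
\[
 G_k(y)^2=\sum_{m\geq0}2^{m(\alpha-2)}s_m(k)^2.
\]

For the first estimate, apply \eqref{eq:besov} to the truncation of $y$ to $J$. Let $m_0$ be least with $2^{m_0}>\abs J$. If $m<m_0$, an interval of length $2^m$ which meets $J$ has an endpoint in $J$. Hence $\sum_{\abs I=2^m}\abs{\hat y(I\cap J)}^2\leq2\sum_{k\in J}s_m(k)^2$. If $m\geq m_0$, at most $2^{m+1}$ such intervals meet $J$, and each satisfies $\abs{\hat y(I\cap J)}^2\leq\abs J^{-1}\sum_{k\in J}s_{m_0}(k)^2$. Now sum over $m$, using $\alpha<1$.

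For the second estimate, use the dyadic grid with origin $k$. Each interval in the definition of $s_m(k)$ is a disjoint union of at most two grid intervals of each length $2^i$, $i\leq m$. Thus
\[
 s_m(k)\leq2\sum_{i\leq m}\Big(\sum_{\abs j\leq2^{m-i}}\big|\hat y\big(k+[j2^i,(j+1)2^i)\big)\big|^2\Big)^{1/2}.
\]
Taking $\ell^2$-norms in $k$ gives $\sum_ks_m(k)^2\lesssim2^m(\sum_{i\leq m}\gamma_i)^2$. By Young's convolution inequality and \eqref{eq:besov},
\[
 \sum_kG_k(y)^2\lesssim\sum_m2^{m(\alpha-1)}\Big(\sum_{i\leq m}\gamma_i\Big)^2\lesssim\norm y^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) Let $v=\abs\theta^{-\alpha}$ and $S_1=R_v^*$. Relabel the seminorms of Lemma~\ref{lem:rdf} in the order of $(f_n)$, and put
\[
 F(t,y)=C\Big(y^\sharp(t)+\sum_{n:\ 1/2\leq4^nt\leq2}G_n(y)\Big).
\]
This is a seminorm in $y$, and it satisfies the second inequality in \eqref{eq:density}. For $b\leq2a$ and large $C$, the first inequality follows from the bound on $tBR_v(t)y$ in \eqref{eq:sharp}. Let $b>2a$. The frequencies selected by $\Sigma(a)-\Sigma(b)$ form at most two intervals, so
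\[
 \norm{R_v(a)y-R_v(b)y}^2\lesssim y^\sharp(a)^2+y^\sharp(b)^2+\sum_{a\leq4^{-n}<b}G_n(y)^2.
\]
For large $C$ this again gives \eqref{eq:density}. By Theorem~\ref{thm:endpoint}(ii), $S_1$ satisfies \eqref{eq:max}.

Its adjoint $R_v$ is the semigroup of \cite[Theorem~1.1]{VvW26}, which fails the maximal estimate even on $[0,1]$. Similarity to a quasi-contraction semigroup and boundedness of the $H^\infty$-calculus both pass to adjoints, and both imply that estimate. So $S_1$ has neither property.

(ii) For integers $L\geq2$ let
\[
 v_L(\theta)=\max\big\{1,\min\{(L^2\abs\theta)^\alpha,\abs\theta^{-\alpha}\}\big\}.
\]
The class $A_2$ is stable under maxima and minima, with control of the constants. So the $v_L$ have uniformly bounded $A_2$ constants. Put $S_2(t)=\bigoplus_LR_{v_L}(Lt)^*$ on the orthogonal sum of the spaces $L^2(\mathbb T,v_L)$. This semigroup is exponentially stable and analytic. It is compact because the norms of its blocks tend to zero. By \eqref{eq:sharp} and duality, its negative generator satisfies the lower square function estimate.

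In the $L$-th space consider
\[
 y=\sum_{\abs k\leq L^2}e_k,\qquad y^j=\sum_{(j-1)L<\abs k\leq jL}e_k,\quad1\leq j\leq L.
\]
From $\abs{y(\theta)}\lesssim\min\{L^2,\abs\theta^{-1}\}$ and $v_L\leq\max\{1,(L^2\abs\theta)^\alpha\}$ we get $\norm y^2\lesssim L^2$. On $[\frac1{4L},\frac1{2L}]$ we have $v_L\gtrsim L^\alpha$, and the Riesz projection of $y^j$ has modulus $\gtrsim L$. Hence $\sum_j\norm{y^j}^2\gtrsim L^{2+\alpha}$.

The $y^j$ are successive increments of the sequence $\Sigma(4^{-n})y$. Moreover, \eqref{eq:sharp} gives $\sum_n\norm{R_{v_L}(4^{-n})y-\Sigma(4^{-n})y}^2\lesssim\norm y^2$. Therefore $\Var_2(R_{v_L}(\cdot)y)\gtrsim L^{\alpha/2}\norm y$ for large $L$. So $S_2$ has no variation density, and \eqref{eq:max} fails by Theorem~\ref{thm:endpoint}(i).
\end{proof}

\begin{remark}[No universal exponent]\label{rem:exponent}
Let $v=\abs\theta^{-\alpha}$, and suppose that $R_v$ is contractive for an equivalent $p$-smooth norm. The dual form of \eqref{eq:var} gives
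\[
 \Big\|\sum_n\big(R_v(4^{-n})-R_v(2\cdot4^{-n})\big)x_n\Big\|\lesssim\Big(\sum_n\norm{x_n}^p\Big)^{1/p}.
\]
Take $x_n=f_n$ for $n\leq2N+1$. The left-hand side is a fixed multiple of $\norm{\sum_{\abs k\leq N}e_k}\gtrsim N^{(1+\alpha)/2}$. Thus $p\leq2/(1+\alpha)$, which tends to $1$ as $\alpha\uparrow1$. Passing to adjoints shows in the same way that $q$ in Theorem~\ref{thm:renorm} cannot be bounded independently of $M$.
\end{remark}

\subsection*{AI disclosure statement}
This article, including its proofs, was produced by an AI system.

\end{document}
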